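\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\X}{\mathbf X}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Short proofs for negatively dependent joint mixes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random variables form a joint mix when they add up to a constant. Koike, Lin and Wang proved that Gaussian marginals admit a negatively associated joint mix exactly when no variance exceeds the sum of the others. We prove this by laying the variances end to end and shifting them by half of their total. The construction takes a few lines, needs at most $n$ independent variables in dimension $n$, and works equally well for the marginals of a symmetric L\'evy process. We also obtain the optimality and uniqueness theorems of the same authors for quadratic transport under uncertainty from one counting identity, and we shorten their characterization of the Gaussian family among elliptical families.
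\medskip\\
\noindent\emph{Keywords:} Joint mixability; negative association; wrap-around rule; optimal transport; elliptical distributions\\
\emph{MSC 2020}: Primary: 62H05; Secondary: 60E15, 49Q22
\end{abstract}

\section{Introduction}\label{sec:intro}

Negative dependence among three or more random variables can be formalized in several inequivalent ways. In risk aggregation, one asks that the variables offset each other completely, so that their sum is constant. This leads to complete and joint mixability \citep{WW11,WPY13}; see \cite{PW15} for a survey. In statistics, one compares the variables with independent ones, as in negative orthant dependence \citep{L66} and negative association \citep{JP83}.

\cite{KLW24}, abbreviated below as KLW, studied when the two kinds of requirement can be met together. They showed that Gaussian distributions with variances $\sigma_1^2,\dots,\sigma_n^2$ are the marginals of a negatively associated vector with constant sum if and only if
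\begin{equation}\label{eq:max}
2\max_{1\le i\le n}\sigma_i^2\le\sum_{i=1}^n\sigma_i^2 .
\end{equation}
Our main purpose is a simpler proof of this theorem. The construction in KLW sorts the variances, solves an equation for a mixing parameter, and superposes an independent block and $n-1$ nested exchangeable blocks, with order $n^2$ Gaussian variables in all. Ours reads the answer off the overlaps between a row of intervals and its translate. It involves no sorting, auxiliary parameter, induction or case distinction.

The device itself is old. It is the wrap-around rule of \cite{M59} for scheduling on two machines, or equivalently the systematic sampling of \cite{M49} with sample size two. Condition \eqref{eq:max} is also known to describe the degrees of loopless weighted graphs; see \cite{H62} for integer weights and \cite{HW13} for an inductive proof with real weights. Our contribution is to apply the device to joint mixes, and we use none of these results.

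KLW have two other headline results, and we give short proofs of both. The first identifies the solutions to a transport problem in which the set of participating components is uncertain. The second states that, among elliptical families, only the Gaussian one contains negatively orthant dependent joint mixes in every dimension.

Section~\ref{sec:notions} fixes the terminology. Sections~\ref{sec:JM}, \ref{sec:ot} and \ref{sec:ell} state the three results and compare our arguments with the original ones, and Section~\ref{sec:con} concludes. The proofs are in Appendix~\ref{sec:proofs}. They do not rely on any result of KLW.

\section{Notions of negative dependence}\label{sec:notions}

Let $[n]=\{1,\dots,n\}$ with $n\ge2$. For a random vector $\X=(X_1,\dots,X_n)$ and $A\subseteq[n]$, put $\X_A=(X_i)_{i\in A}$ and $S_A=\sum_{i\in A}X_i$. Let $\X^\perp$ have the marginals of $\X$ and independent components. Monotonicity is meant in the weak sense, and all functions are Borel.

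\begin{definition}
The vector $\X$ is called
\begin{enumerate}[(i)]
\item a \emph{joint mix (JM)} if $S_{[n]}$ is almost surely constant;
\item \emph{negative correlation dependent (NCD)} if $\cov(X_i,X_j)\le0$ whenever $i\ne j$;
\item \emph{negative orthant dependent (NOD)} if $\p(\X>\mathbf t)\le\p(\X^\perp>\mathbf t)$ and $\p(\X\le\mathbf t)\le\p(\X^\perp\le\mathbf t)$ for every $\mathbf t\in\R^n$;
\item \emph{negative supermodular dependent (NSD)} if $\E[\phi(\X)]\le\E[\phi(\X^\perp)]$ for every supermodular $\phi$ for which both sides exist;
\item \emph{negatively associated (NA)} if $\cov(f(\X_A),g(\X_B))\le0$ for all disjoint $A,B\subseteq[n]$ and all increasing $f,g$ with $f(\X_A)$ and $g(\X_B)$ square integrable.
\end{enumerate}
\end{definition}

A tuple of distributions \emph{supports} any vector having them as marginals, and $F$ is \emph{$n$-completely mixable} if $(F,\dots,F)$ supports an $n$-dimensional joint mix. By definition, NSD implies NOD, and NA implies NCD when the variances are finite. Moreover, NA implies NSD \citep{CV04}; we need this only in Section~\ref{sec:ell}. We write $P_n^*$ for the $n\times n$ correlation matrix with all off-diagonal entries equal to $-1/(n-1)$.

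\section{JM and negative dependence}\label{sec:JM}

Our joint mixes consist of independent transfers, each paid by one component to another. The sum is then constant, and negative association comes for free.

\begin{lemma}\label{lem:transfer}
Let $Z_1,\dots,Z_N$ be independent. Starting from a constant vector, add each $Z_r$ to one coordinate $a_r$ and subtract it from a different coordinate $b_r$, where $a_r$ and $b_r$ are nonrandom. The resulting vector is an NA joint mix.
\end{lemma}

The lemma also follows from the closure properties of NA in \cite{JP83}, which KLW use for their construction. We include a direct proof, by the usual argument for the inequality of \cite{H60}.

\begin{theorem}[KLW, Theorem 2]\label{th:gauss}
The distributions $\mathrm N(m_i,\sigma_i^2)$, $i\in[n]$, support an NCD joint mix if and only if \eqref{eq:max} holds. The same is true with NA in place of NCD, and in both cases the joint mix can be taken to be a Gaussian vector.
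\end{theorem}

Here is the whole construction. Let $h=\frac12\sum_{i=1}^n\sigma_i^2$, and cut $[0,2h)$ into consecutive half-open intervals $I_1,\dots,I_n$ of lengths $\sigma_1^2,\dots,\sigma_n^2$. With $|\cdot|$ denoting length, set
\begin{equation}\label{eq:construct}
w_{ij}=|I_i\cap(I_j-h)|,\qquad X_i=m_i+\sum_{j\ne i}(Z_{ij}-Z_{ji}),
\end{equation}
where the $Z_{ij}\sim\mathrm N(0,w_{ij})$, $i\neq j$, are independent. Condition \eqref{eq:max} says exactly that no interval overlaps its own translate.

At most $n$ of the $w_{ij}$ are nonzero. Indeed, as $u$ runs through $[0,h)$, the pair of intervals containing $u$ and $u+h$ changes only when one of these two points passes one of the $n-1$ cuts.

\begin{example}
For variances $(2,2,3,3)$ we have $h=5$, and the intervals are $[0,2)$, $[2,4)$, $[4,7)$ and $[7,10)$. The nonzero overlaps are $w_{13}=w_{24}=2$ and $w_{34}=1$. With zero means, the joint mix is
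\[
(Z_{13},\ Z_{24},\ Z_{34}-Z_{13},\ -Z_{24}-Z_{34}).
\]
\end{example}

To obtain the right marginals we use only that the laws $\mathrm N(0,s)$ are symmetric and form a convolution semigroup. The same proof therefore gives the following extension.

\begin{proposition}\label{prop:levy}
Let $(L_s)_{s\ge0}$ be a symmetric real L\'evy process and let $s_1,\dots,s_n\ge0$. If $2\max_i s_i\le\sum_i s_i$, then the laws of $L_{s_1},\dots,L_{s_n}$ support an NA joint mix. The converse holds if $L_1$ has finite positive variance.
\end{proposition}

This is a partial answer to the second open question of KLW, which asks for non-Gaussian marginals supporting NA joint mixes. In particular, every symmetric infinitely divisible distribution supports one in each dimension $n\ge2$.

\section{A multi-marginal optimal transport problem}\label{sec:ot}

Fix a distribution $F$ with finite positive variance $\sigma^2$, and call $\X$ a \emph{coupling} if all its $n$ marginals equal $F$. For a probability $\mu$ on the subsets of $[n]$, let
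\[
C_\mu(\X)=\sum_{K\subseteq[n]}\mu(K)\,\E[S_K^2].
\]
A nonempty set $\mathcal M$ of such probabilities is \emph{symmetric} if $\mu\in\mathcal M$ implies $\mu_\pi\in\mathcal M$ for every permutation $\pi$ of $[n]$, where $\mu_\pi(K)=\mu(\pi(K))$. KLW minimize $\sup_{\mu\in\mathcal M}C_\mu(\X)$ over all couplings. Two symmetric choices of $\mathcal M$ give the objectives
\[
J(\X)=\max_{K\subseteq[n]}\E[S_K^2]
\qquad\text{and}\qquad
J_k(\X)=\max_{K\subseteq[n],\,|K|=k}\E[S_K^2].
\]

\begin{theorem}[KLW, Theorems 4 and 5]\label{th:ot}
Let $F$ be $n$-completely mixable. Couplings with correlation matrix $P_n^*$ exist, and each of them is an NCD joint mix.
\begin{enumerate}[(a)]
\item They minimize $\sup_{\mu\in\mathcal M}C_\mu$ for every symmetric $\mathcal M$.
\item If $n\ge3$ and $F$ has mean $0$, they are precisely the minimizers of $J$, and precisely the minimizers of $J_k$ for each $k$ with $2\le k\le n-2$.
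\end{enumerate}
\end{theorem}

Averaging over the $k$-subsets of $[n]$ already appears in KLW. We average over the $k$-subsets of an arbitrary set $T\subseteq[n]$, and the resulting identity \eqref{eq:count} gives both optimality and uniqueness. It treats all $2\le k\le n-2$ at once, whereas the last step of the uniqueness proof in KLW is written for $k=2$ only. The underlying linear algebra is a special case of the rank theorem for inclusion matrices \citep{G66}, which we do not need to invoke.

\section{Elliptical distributions}\label{sec:ell}

Let $\psi$ be a characteristic generator, not identically $1$. The class $\mathcal E(\psi)$ consists of the random vectors, of any dimension, with characteristic function $\mathbf t\mapsto e^{\mathrm i\mathbf t^\top\mathbf m}\psi(\mathbf t^\top\Sigma\mathbf t)$, where $\Sigma$ is positive semi-definite with positive diagonal. It is \emph{Gaussian} if $\psi(s)=e^{-cs}$ for some $c>0$. It is a \emph{Gaussian variance mixture family} if $\psi(s)=\E[e^{-sW/2}]$ for some random variable $W\ge0$.

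For members of $\mathcal E(\psi)$ we read NCD as saying that the off-diagonal entries of $\Sigma$ are nonpositive. This agrees with Section~\ref{sec:notions} when the variances are finite, since the covariance matrix is then a positive multiple of $\Sigma$.

\begin{theorem}[KLW, Theorem 6]\label{th:ell}
\leavevmode
\begin{enumerate}[(i)]
\item $\mathcal E(\psi)$ contains an NCD joint mix of each dimension $n\ge2$ if and only if it is a Gaussian variance mixture family.
\item $\mathcal E(\psi)$ contains an NOD joint mix of each dimension $n\ge2$ if and only if it is Gaussian. The same holds for NSD and for NA.
\end{enumerate}
\end{theorem}

Here we keep the outline of KLW. Part (i) rests on the theorem of \cite{S38}: if $\psi(\|\mathbf t\|^2)$ is a characteristic function on $\R^d$ for every $d$, then $\psi(s)=\E[e^{-sW/2}]$ for some $W\ge0$. For part (ii), KLW find an almost uncorrelated pair, pass to the limit, and use reflection to get independence. Their proof quotes an orthant comparison theorem for elliptical laws, the weak closedness of NOD, and a characterization of the Gaussian law. We replace these by the angle of a wedge, Fatou's lemma, and Cauchy's functional equation.

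\section{Conclusion}\label{sec:con}

The Gaussian criterion comes down to the fact that a half-open interval of length at most $h$ is disjoint from its translate by $h$. Uniqueness in the transport problem comes down to counting pairs. Two questions are not settled by these arguments.
\begin{enumerate}
\item Which marginals support NA joint mixes beyond those in Proposition~\ref{prop:levy}?
\item What are the minimizers of $J$ for unequal marginals and $n\ge4$? This question was raised by KLW, and our proof uses the symmetry of the marginals.
\end{enumerate}

\appendix

\section{Proofs of all results}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
The transfers cancel in the sum, so the resulting vector $\X$ is a joint mix. Take disjoint $A,B$ and increasing $f,g$, which we may assume bounded by truncation. Let $f_r$ and $g_r$ be the functions of $Z_1,\dots,Z_r$ obtained from $f(\X_A)$ and $g(\X_B)$ by integrating out the later variables. Orthogonality of martingale increments gives
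\[
\cov(f(\X_A),g(\X_B))=\sum_{r=1}^N\E\big[\cov(f_r,g_r\mid Z_1,\dots,Z_{r-1})\big].
\]
Fix $Z_1,\dots,Z_{r-1}$. If $\{a_r,b_r\}$ misses $A$ or misses $B$, then $f_r$ or $g_r$ is constant in $Z_r$. Otherwise one of $a_r,b_r$ lies in $A$ and the other in $B$, so $f_r$ and $g_r$ are monotone in $Z_r$ in opposite directions. In either case $(f_r(z)-f_r(z'))(g_r(z)-g_r(z'))\le0$ for all $z,z'$. Integrating over two independent copies of $Z_r$ shows that each conditional covariance is nonpositive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gauss}]
An NCD joint mix, and hence an NA one, satisfies $\sigma_i^2=\var(\sum_{j\ne i}X_j)\le\sum_{j\ne i}\sigma_j^2$ for each $i$. This is \eqref{eq:max}.

Conversely, assume \eqref{eq:max} and define $\X$ by \eqref{eq:construct}. It is Gaussian with means $m_i$, and it is an NA joint mix by Lemma~\ref{lem:transfer}. Since $|I_i|\le h$, we have $w_{ii}=0$. The intervals $I_j-h$ partition $[-h,h)$ and the intervals $I_j+h$ partition $[h,3h)$. As $w_{ji}=|I_i\cap(I_j+h)|$,
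\begin{equation}\label{eq:degree}
\var(X_i)=\sum_{j=1}^n(w_{ij}+w_{ji})=|I_i\cap[-h,h)|+|I_i\cap[h,3h)|=|I_i|=\sigma_i^2 .
\end{equation}
Thus $\X$ has the required marginals.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:levy}]
In \eqref{eq:construct}, use intervals of lengths $s_i$, take $m_i=0$, and give $Z_{ij}$ the law of $L_{w_{ij}}$. By symmetry, $-Z_{ji}$ has the law of $L_{w_{ji}}$. The lengths $w_{ij}+w_{ji}$, $j\ne i$, add up to $s_i$ as in \eqref{eq:degree}, so $X_i$ has the law of $L_{s_i}$. Lemma~\ref{lem:transfer} now applies. The converse follows as in Theorem~\ref{th:gauss}, because $\var(L_s)=s\var(L_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ot}]
A coupling with common correlation $\rho$ has $\var(S_{[n]})=n\sigma^2(1+(n-1)\rho)$, so it is a joint mix exactly when $\rho=-1/(n-1)$. Permuting the coordinates of a joint mix with marginals $F$ uniformly at random therefore gives an exchangeable coupling $\X^*$ with correlation matrix $P_n^*$. Denote its partial sums by $S_K^*$. Every coupling with correlation matrix $P_n^*$ has the same costs as $\X^*$.

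For any coupling $\X$, put
\[
d_{ij}=\cov(X_i,X_j)-\cov(X_i^*,X_j^*),\qquad
q(K)=\E[S_K^2]-\E[(S_K^*)^2]=\sum_{i,j\in K}d_{ij}.
\]
Then $d_{ii}=0$ and $q([n])=\var(S_{[n]})\ge0$. Counting the $k$-subsets of $T$ that contain a given pair, we get
\begin{equation}\label{eq:count}
\sum_{K\subseteq T,\,|K|=k}q(K)=\binom{|T|-2}{k-2}\,q(T),\qquad 2\le k\le|T|.
\end{equation}

(a) By \eqref{eq:count} with $T=[n]$, the average of $q$ over the sets of any given size is nonnegative; for sizes $0$ and $1$, $q$ vanishes. Hence, for each $\mu\in\mathcal M$,
\[
\sup_{\nu\in\mathcal M}C_\nu(\X)\ge\frac1{n!}\sum_\pi C_{\mu_\pi}(\X)\ge\frac1{n!}\sum_\pi C_{\mu_\pi}(\X^*)=C_\mu(\X^*).
\]
Taking the supremum over $\mu$ proves (a).

(b) By (a), it remains to show that a minimizer $\X$ has $d_{ij}=0$ for all $i\ne j$. Suppose that $q\le0$ on all $k$-sets, where $k\ge2$. As their average is nonnegative, $q$ vanishes on all $k$-sets. By \eqref{eq:count}, it then vanishes on all larger sets too. If $k=2$, this already says that $d_{ij}=0$. If $k\le n-2$, it gives
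\[
2d_{ij}=q([n])-q([n]\setminus\{i\})-q([n]\setminus\{j\})+q([n]\setminus\{i,j\})=0 .
\]
Finally, $\E[(S_K^*)^2]=\sigma^2k(n-k)/(n-1)$ for $|K|=k$. So a minimizer of $J_k$ has $q\le0$ on all $k$-sets. A minimizer of $J$ has this property for $k=\lceil n/2\rceil$, where $k(n-k)$ is largest. This $k$ equals $2$ if $n=3$, and lies between $2$ and $n-2$ if $n\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ell}]
For the ``if'' statement in (i), take $\sqrt W\,\mathbf Z$ with $\mathbf Z\sim\mathrm N_n(\mathbf 0,P_n^*)$ independent of $W$. For that in (ii), apply Theorem~\ref{th:gauss} with equal variances and recall that NA implies NSD, which implies NOD.

For the ``only if'' statements we do not use the constant sum. We may thus shift and rescale the coordinates so that $\mathbf m=\mathbf 0$ and $\Sigma=(\rho_{ij})$ has unit diagonal.

(i) Let $\X\in\mathcal E(\psi)$ be NCD of dimension $n$. For $\mathbf x\in\R^n$ and $\mathbf y=(|x_1|,\dots,|x_n|)$,
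\[
\mathbf x^\top\Sigma\mathbf x\le\mathbf x^\top\Sigma\mathbf x+\mathbf y^\top\Sigma\mathbf y
=2\|\mathbf x\|^2+\sum_{i\ne j}\rho_{ij}(x_ix_j+|x_ix_j|)\le2\|\mathbf x\|^2 .
\]
The eigenvalues of $\Sigma$ are therefore at most $2$ and add up to $n$, so $\Sigma$ has rank at least $n/2$. For each $d\le n/2$, some linear image of $\X$ then has characteristic function $\psi(\|\mathbf t\|^2)$ on $\R^d$. Since $n$ is arbitrary, Schoenberg's theorem applies.

(ii) It suffices to treat NOD. Take an NOD vector of dimension $n\ge3$ in $\mathcal E(\psi)$. The entries of $\Sigma$ have a nonnegative sum, so some pair $(X_i,X_j)$, $i\ne j$, has $\rho_n:=\rho_{ij}\ge-1/(n-1)$. Also $\rho_n\ne1$, since two equal nonconstant variables are not NOD. Thus $|\rho_n|<1$, and an invertible linear change shows that the pair is distributed as
\[
(U,Y_n),\qquad Y_n=\rho_nU+\sqrt{1-\rho_n^2}\,V,
\]
where $(U,V)$ has characteristic function $\psi(s^2+t^2)$. We use one such $(U,V)$ for all $n$. Its law is invariant under rotations and reflections, so $Y_n$ has the law of $V$, and NOD gives
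\begin{equation}\label{eq:nod}
\p(U>x,\,Y_n>y)\le\p(U>x)\,\p(V>y),\qquad x,y\in\R .
\end{equation}

Let $p=\p((U,V)\ne(0,0))>0$. At $x=y=0$, the event on the left of \eqref{eq:nod} says that $(U,V)$ lies in a wedge of angle $\pi/2+\arcsin\rho_n$. Hence
\[
p\left(\frac14+\frac{\arcsin\rho_n}{2\pi}\right)\le\frac{p^2}{4}\le\frac p4,
\]
and $\rho_n\le0$. It follows that $\rho_n\to0$ and $Y_n\to V$ pointwise. By Fatou's lemma,
\[
\p(U>x,\,V>y)\le\p(U>x)\,\p(V>y),\qquad x,y\in\R .
\]
Replacing $V$ by $-V$ and taking right limits in the threshold gives the same inequality with $\{V\le y\}$ in place of $\{V>y\}$. When the two inequalities are added, both sides become $\p(U>x)$. So both are equalities, and $U$ and $V$ are independent. This means that $\psi(s+t)=\psi(s)\psi(t)$ for $s,t\ge0$. Since $\psi$ is real, continuous, bounded and nonconstant with $\psi(0)=1$, we conclude that $\psi(s)=e^{-cs}$ for some $c>0$.
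\end{proof}

\end{document}
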